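\documentclass[10pt,aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\up}{|{\uparrow}\rangle}
\newcommand{\bup}{\langle{\uparrow}|}

\begin{document}

\title{Exponential and algebraic lifetimes in bipartite discrete time crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the lifetime of time-crystalline order in the kicked Ising model on decorated lattices with maximally entangling interactions, for which tensor network simulations have indicated a decay that is nonperturbative in the pulse error $\epsilon$. At this coupling, domain walls have no tension at leading order. We show that they are confined by a Hamiltonian which emerges at order $\epsilon^2$ and is conserved for $e^{c/\epsilon}$ cycles. This proves that the vertex spins of a polarized product state remain period doubled for that long on the decorated Bethe lattice, the geometry simulated by belief propagation. On the decorated hexagonal lattice, the same holds for a weakly dressed polarized state. The edge spins, however, carry an exact $\mathbb Z_2$ gauge symmetry. Their response in that state collapses after a number of cycles of order $\epsilon^{-8}$, through a loop process that belief propagation omits. The time crystal is thus bipartite even without a longitudinal field, with an exponential lifetime on one sublattice and an algebraic lifetime on the other. These results hold in the thermodynamic limit and do not assume thermalization.
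\end{abstract}

\maketitle

\textbf{\emph{Introduction.}}~---~
In a \emph{discrete time crystal} (DTC), local observables of a periodically driven system oscillate with a multiple of the driving period, and keep that period when the drive is perturbed~\cite{EBN16,Khemani,Zaletel}. In the absence of disorder, the drive is expected to heat the system eventually. The central question about a clean DTC is therefore how long it survives.

The theory of prethermalization answers part of this question. Close to a perfect $\pi$ pulse, an effective Hamiltonian with an emergent symmetry is conserved for a nearly exponential time~\cite{ADHH,EBN17}. In the static version of this theory, the bound has recently been made purely exponential~\cite{Gallone}. A DTC follows if the effective Hamiltonian thermalizes into an ordered phase, a step which is usually assumed. At strong Ising coupling, the number of domain walls is conserved for a stretched-exponential time if the coupling angle is Diophantine~\cite{DRV}. Stretched-exponential lifetimes are also known for dressed ground states of static gapped systems~\cite{YL}. Numerical work has identified the confinement of domain walls as a mechanism for long-lived subharmonic response~\cite{Collura,Santini}.

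A clean DTC was observed on a quantum processor with a decorated hexagonal geometry, at the maximally entangling coupling angle~\cite{Shinjo}. Fernandes, Tindall and Sels~\cite{FTS} simulated this system with tensor networks and belief propagation (BP). From the magnetization of the edge spins they inferred a lifetime exponential in the inverse pulse error $1/\epsilon$. They also found a \emph{bipartite} DTC, in which a longitudinal field causes a beating on the edges but not on the vertices. The rigorous results above do not establish these findings. The coupling angle is resonant, so that the number of antiparallel bonds is protected only modulo four.

Here we identify the mechanism that confines domain walls at this resonance and prove the exponential lifetime for the vertex spins. We then show that it does not extend to the edge spins of the dressed polarized state, and find their lifetime to be of order $\epsilon^{-8}$. Finally, we derive the bipartite response to a longitudinal field. Complete proofs are given in the Supplemental Material.

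\medskip
\textbf{\emph{Model and approach.}}~---~
Consider a connected simple graph with $N$ vertices of odd degree $z\geq3$. We place a qubit on each edge $a=bb'$ (the $A$-sublattice) and on each vertex $b$ (the $B$-sublattice). One Floquet cycle is
\begin{equation}
U=R_X(\pi-\epsilon)\,R_Z(\theta_z)\,U_0,\qquad
U_0=e^{\frac{i\pi}{4}\sum_{\langle ab\rangle}Z_aZ_b},
\label{eq:U}
\end{equation}
where $R_O(\theta)=\prod_je^{-i\theta O_j/2}$ and $\langle ab\rangle$ runs over edges and their endpoints. This is the model of Refs.~\cite{Shinjo,FTS} at $\theta_J=-\pi/2$. We set $\theta_z=0$ until stated otherwise, and write $\langle\cdot\rangle_n$ for expectation values after $n$ cycles. Throughout, $\epsilon>0$ is sufficiently small, and the constants $C,c>0$ are independent of $\epsilon$, $n$ and $N$.

The edge $a=bb'$ carries a \emph{wall} if the projector $P_a=(1-Z_bZ_{b'})/2$ equals one. In terms of it,
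\begin{equation}
U_0=\prod_au_a,\qquad u_a=P_a+i(1-P_a)Z_aZ_b .
\label{eq:ua}
\end{equation}
Since $u_a^2=-Z_bZ_{b'}$ and $z$ is odd, $U_0^2\propto\prod_bZ_b$. This special role of odd coordination was noted in Ref.~\cite{ShinjoNoise}.

Equation~\eqref{eq:ua} also gives $e^{i\epsilon X_a/4}u_ae^{i\epsilon X_a/4}=u_ae^{i\epsilon P_aX_a/2}$. Conjugating each $A$-qubit by $e^{-i\epsilon X_a/4}$ therefore turns $U$, up to a phase, into
\begin{equation}
U'=e^{i\epsilon X_B/2}\,e^{i\epsilon M/2}\,F,\qquad M=\sum_aP_aX_a .
\label{eq:Uprime}
\end{equation}
Here $X_B=\sum_bX_b$, and $F=(\prod_jX_j)U_0$ is the perfect drive, which commutes with $M$ and obeys $F^4\propto1$.

The term $X_B$ averages to zero over four cycles, so the leading effective Hamiltonian is $\epsilon M/2$. It does not confine, because a wall contributes to $M$ with either sign. But $M$ has integer spectrum and thus becomes a second conserved quantity, as in other hierarchies of emergent symmetries~\cite{Fu}. Our approach is to eliminate first $F$ and then $M$, and to study the Hamiltonian that remains.

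\medskip
\textbf{\emph{Time-crystalline order.}}~---~
Virtual flips of a $B$-qubit generate, at order $\epsilon^2$, the star operator $G_b=Z_b\prod_{a\ni b}Z_a$. The part of it that conserves $M$ is $g_b=G_b\,\delta(M_b)$, where $\delta(M_b)$ projects on the kernel of $M_b=\sum_{a\ni b}P_aX_a$. The remaining Hamiltonian is proportional to $\epsilon^2[H_0+O(\epsilon)]$, with
\begin{equation}
H_0=\sum_b(1-g_b)\;\geq\;\frac{2-\sqrt2}{z}\sum_aP_a .
\label{eq:H0}
\end{equation}
The polarized state $\up$ has $H_0=0$, while every wall has a positive cost. Since a dressed version of $H_0$ is conserved up to an exponentially small error, we obtain the following.

\begin{theorem}
Start from a product of $Z$ eigenstates that differs from $\up$ on a fraction $\rho$ of the qubits. For all $n\leq e^{c/\epsilon}$,
\begin{equation}
\frac1N\sum_a\langle P_a\rangle_n\leq C(\epsilon+\rho).
\label{eq:walls}
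\end{equation}
Along any sequence of graphs whose Laplacian gap is at least $\Delta>0$,
\begin{equation}
\liminf_{N\to\infty}\frac{(-1)^n}{N}\sum_b\langle Z_b\rangle_n\geq1-\frac{C(\epsilon+\rho)}{\Delta}.
\label{eq:expander}
\end{equation}
On the infinite decorated Bethe lattice initialized in $\up$, $(-1)^n\langle Z_b\rangle_n\geq1-C\epsilon$ for the same range of $n$.
\end{theorem}

The BP equations are the same on a lattice and on its covering tree, and BP is exact on trees~\cite{Arad}. The decorated Bethe lattice is therefore the system that the simulations of Ref.~\cite{FTS} describe at infinite bond dimension. Theorem~1 establishes their exponential lifetime for the $B$-sublattice, with the same drive and the same initial state.

\medskip
\textbf{\emph{Gauge symmetry and algebraic lifetime.}}~---~
The hexagonal lattice differs from its covering tree by its loops, and these carry an exact symmetry. Equation~\eqref{eq:ua} gives $X_au_aX_a=-Z_bZ_{b'}u_a$, and the extra factors cancel around a hexagon $p$. Hence, for every $\epsilon$,
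\begin{equation}
[W_p,U]=0,\qquad W_p=\prod_{a\in p}X_a .
\label{eq:W}
\end{equation}
The $A$-qubits thus form a $\mathbb Z_2$ gauge field~\cite{Wegner}, with $W_p$ and $G_b$ playing the roles of the plaquettes and stars of the toric code~\cite{Kitaev}.

The operator $Z_a$ anticommutes with the two adjacent plaquettes. Its expectation value vanishes whenever these have definite values, in line with Elitzur's theorem~\cite{Elitzur}. The state $\up$ is instead an equal superposition of all flux sectors, as in disorder-free localization~\cite{Smith}. Its $A$-magnetization lasts only as long as these sectors remain in phase, whereas $Z_b$ is insensitive to their relative phases.

\begin{theorem}
On the infinite decorated hexagonal lattice there is a state $|\Omega\rangle=V^\dagger\up$, where $V$ is a quasi-local unitary that changes single-qubit operators by $O(\epsilon)$, such that for all $n\leq e^{c/\epsilon}$,
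\begin{align}
(-1)^n\langle Z_b\rangle_n&=1-O(\epsilon),\label{eq:B}\\
(-1)^n\langle Z_a\rangle_n&=\cos^2\!\Big(\frac{K\epsilon^8n}{4}\Big)+O(\epsilon+n\epsilon^9).\label{eq:A}
\end{align}
The constant $K$ is a nonzero rational number.
\end{theorem}

Equation~\eqref{eq:A} results from a term $\frac18K\epsilon^8\sum_pW_p$ in the effective Hamiltonian, generated by virtual excitations that encircle a hexagon. Many processes contribute to $K$, with both signs. We rule out their cancellation by showing that the prime $157$ enters the energy denominators through a single family of intermediate states.

The $A$-response therefore falls to $O(\epsilon)$ after $2\pi/(|K|\epsilon^8)$ cycles, while the $B$-response is still intact. At this order the collapse is a coherent beating with revivals. It makes the DTC bipartite in the sense of Ref.~\cite{FTS}, at parameters where BP indicates uniform order.

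The exponential lifetime does not rely on the gauge symmetry. Equations~\eqref{eq:walls}, \eqref{eq:expander} and \eqref{eq:B} remain valid if each cycle is followed by any fixed bounded-depth circuit of local gates within $O(\epsilon^3)$ of the identity, with $V$ adapted to that circuit. This includes errors of order $\epsilon^3$ in $\theta_J$ and $\theta_z$.

\medskip
\textbf{\emph{Bipartite rigidity.}}~---~
A finite longitudinal field tilts the axis of the perfect pulse. Part of the pulse error then becomes resonant on edges without a wall. The $B$-qubits remain frozen through second order, because $F^2\propto\prod_bZ_b$ still holds.

\begin{theorem}
For every $\theta_z$ and every initial state,
$(-1)^n\langle Z_b\rangle_n=\langle Z_b\rangle_0+O(\epsilon+n\epsilon^3)$.
For the initial state $\up$,
\begin{equation}
(-1)^n\langle Z_a\rangle_n=\cos\Big(n\epsilon\sin\frac{\theta_z}{2}\Big)+O(\epsilon+n\epsilon^2).
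\label{eq:beat}
\end{equation}
\end{theorem}

The subharmonic peak of the $A$-sublattice thus splits by $2\epsilon\sin(\theta_z/2)$, while that of the $B$-sublattice stays in place. This explains the bipartite rigidity found in Ref.~\cite{FTS}. For $\theta_z=\pi$ and $\epsilon/\pi=0.1,\,0.15,\,0.2$, Eq.~\eqref{eq:beat} gives envelope frequencies of $0.05$, $0.075$ and $0.1$ per cycle. The values measured in Ref.~\cite{Shinjo} are $0.05$, $0.07$ and $0.09$.

\medskip
\textbf{\emph{Conclusion.}}~---~
We have proved that the resonant kicked Ising model on decorated lattices supports period doubling for $e^{c/\epsilon}$ cycles, and traced this to a confining Hamiltonian that appears at second order in the pulse error. On the decorated hexagonal lattice, an exact gauge symmetry separates the two sublattices. The vertex spins of the dressed polarized state have an exponential lifetime, whereas its edge spins lose their response on the scale $\epsilon^{-8}$.

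Several questions remain open. For the undressed state $\up$ on the hexagonal lattice, we prove an exponential lifetime for the bond order~\eqref{eq:walls}, but not for the magnetization itself. That state contains a finite density of excitations, whose motion may relax the edge spins before the plaquette term does. We have not determined the value of $K$, an upper bound on the $B$-lifetime, or how small $\epsilon$ must be. It also remains to be seen whether the rigidity at finite $\theta_z$ extends beyond $\epsilon^{-3}$ cycles.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\Large Supplemental material}
\end{center}

The constants $C,c$ may change from line to line. They depend only on $z$, and on the depth, range and strength of the perturbing circuit if one is present. Global phases and additive constants are dropped. On an infinite lattice, unitaries stand for the automorphisms of observables that they generate.

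\section{Normal form}
\label{sec:nf}

\emph{Local terms.} We call $Z_b$ and $(1-P_a)Z_a$ the \emph{frozen variables}. They commute with each other and with $U_0$, $M$ and $H_0$. For a finite connected vertex set $S$, let $S^\circ$ consist of the vertices of $S$ whose neighbors all lie in $S$. Let $\mathcal A_S$ be the algebra of operators that
\begin{itemize}
\item act only on the vertices of $S$ and on edges with both ends in $S$, and
\item commute with $Z_b$, $Z_{b'}$ and $(1-P_a)Z_a$ whenever $a=bb'$ has an end outside $S^\circ$.
\end{itemize}
This is a variant of the strong support of Refs.~\cite{EBN17,DRV}. Every local operator lies in some $\mathcal A_S$ once its support is enlarged by two layers, and $\mathcal A_S\subset\mathcal A_{S\cup S'}$. Each $u_a$ and each $P_aX_a$ either belongs to $\mathcal A_S$ or commutes with it. Conjugation by $F$ or $e^{isM}$ therefore preserves $\mathcal A_S$.

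A \emph{potential} is a sum $O=\sum_SO_S$ with $O_S\in\mathcal A_S$. Its norm is $\|O\|_\kappa=\sup_b\sum_{S\ni b}e^{\kappa|S|}\|O_S\|$, with a supremum over time in each term if it depends on time. A commutator $[A_S,O_{S'}]$ vanishes unless $S$ and $S'$ overlap, and is assigned to $S\cup S'$. The inequality $|S|e^{-\delta|S|}\leq1/(e\delta)$ then gives $\|[A,O]\|_{\kappa-\delta}\leq4\|A\|_\kappa\|O\|_\kappa/(e\delta)$. Using this $k$ times with loss $\delta/k$, together with $k!\geq(k/e)^k$, bounds the $k$th term of the series for $e^{iA}Oe^{-iA}$ by $(4\|A\|_\kappa/\delta)^k\|O\|_\kappa$. Hence
\begin{equation}
\|e^{iA}Oe^{-iA}-O\|_{\kappa-\delta}\leq\frac8\delta\|A\|_\kappa\|O\|_\kappa
\qquad\text{if }\|A\|_\kappa\leq\delta/8 .
\label{eq:conj}
\end{equation}

The following iteration is that of Ref.~\cite{ADHH}, with equal small losses as in Ref.~\cite{Gallone}. We state it in a form that can be applied three times.

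\begin{lemma}
Let $\Lambda$ be a generator. Let $\mathcal P$ and $\mathcal I$ be linear maps that act term by term, preserve hermiticity and each $\mathcal A_S$, have norm at most $C$, and satisfy $i[\mathcal IO,\Lambda]=\mathcal PO-O$. If $O$ is Hermitian and $\|O\|_\kappa\leq C\epsilon$, there is a unitary $V$ with
\begin{equation}
V(\Lambda+O)V^\dagger=\Lambda+\mathcal PO'+E,\qquad
\|O'-O\|_{\kappa/2}\leq C\epsilon^2,\qquad\|E\|_{\kappa/2}\leq e^{-c/\epsilon}.
\end{equation}
Up to $O(\epsilon^{11})$, $O'$ is obtained from $O$ by a fixed finite number of commutators and applications of $\mathcal P$ and $\mathcal I$. For fixed $\kappa'\leq\kappa/2$, conjugation by $V^{\pm1}$ changes a potential $Q$ by at most $C\epsilon\|Q\|_{\kappa'}$ in the norm $\|\cdot\|_{\kappa'/2}$.
\end{lemma}

\begin{proof}
Set $D_0=0$, $E_0=O$ and $A_k=\mathcal IE_k$. Conjugating $\Lambda+D_k+E_k$ by $e^{iA_k}$ gives $\Lambda+D_{k+1}+E_{k+1}$, where $D_{k+1}=D_k+\mathcal PE_k$ and
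\begin{equation}
E_{k+1}=(e^{i\,\mathrm{ad}A_k}-1)(D_k+E_k)+\int_0^1ds\,(e^{is\,\mathrm{ad}A_k}-1)(\mathcal PE_k-E_k).
\end{equation}
As long as the norms of $E_0,\dots,E_k$ sum to at most $2C\epsilon$, Eq.~\eqref{eq:conj} gives $\|E_{k+1}\|_{\kappa_k-\delta_k}\leq(C_1\epsilon/\delta_k)\|E_k\|_{\kappa_k}$.

Take ten steps with $\delta_k=\kappa/40$, after which $E_{10}=O(\epsilon^{11})$. Then take $\lfloor\kappa/(8C_1\epsilon)\rfloor$ steps with $\delta_k=2C_1\epsilon$, each of which halves $E_k$. The total loss is at most $\kappa/2$, and the condition in Eq.~\eqref{eq:conj} holds at every step. We take $V$ to be the ordered product of the $e^{iA_k}$, and $O'$ the sum of the $E_k$ used in the steps.

Truncating the series in the first ten steps gives the second claim. The last claim follows from Eq.~\eqref{eq:conj} with losses $\delta_k\kappa'/\kappa$, because $\sum_k\|A_k\|_{\kappa/2}/\delta_k\leq C\epsilon$.
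\end{proof}

Any symmetry of the terms of $O$ that is respected by $\mathcal P$ and $\mathcal I$ is inherited by all terms of the construction. We use the lemma a fixed number of times, so $\kappa$ stays bounded below. For a potential, $O(\epsilon^k)$ refers to such a norm.

\emph{Step 1: eliminating $F$} (as in Ref.~\cite{EBN17}). Write $U'=F\,\mathcal T\exp(i\int_0^1h\,dt)$. The piecewise constant potential $h=O(\epsilon)$ applies in turn $\epsilon M/2$, $\epsilon F^{-1}X_BF/2$ and the perturbation, if any. Extend it by $h(t+1)=F^{-1}h(t)F$, so that it has period four.

Apply Lemma~1 to potentials with this covariance, with $\Lambda=i\partial_t$. Let $\mathcal PO$ be the average over four cycles, which commutes with $F$. Let $\mathcal IO$ be the antiderivative of $\mathcal PO-O$ with zero mean, which is again covariant. Since $F^2$ anticommutes with every $X_b$, we have $\mathcal Ph=\epsilon M/2+O(\epsilon^3)$. The resulting static generator is $\epsilon M/2+O(\epsilon^2)$, and the change of frame for the Floquet unitary is $V(t=0)$.

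\emph{Step 2: eliminating $M$.} Divide this generator by $\epsilon/2$ and apply Lemma~1 with $\Lambda=M$ and
\begin{equation}
\mathcal PO=\int_0^{2\pi}\frac{ds}{2\pi}\,e^{isM}Oe^{-isM},\qquad
\mathcal IO=\int_0^{2\pi}\frac{ds}{2\pi}\,(s-\pi)\,e^{isM}Oe^{-isM}.
\end{equation}
If $[M,O]=mO$ with an integer $m\neq0$, then $\mathcal PO=0$ and $\mathcal IO=O/(im)$, as required. Both maps preserve commutation with $F$.

Let $V$ collect all changes of frame, including the one leading to Eq.~\eqref{eq:Uprime}. Factoring out the remainders in the interaction picture gives
\begin{equation}
U=\tilde U\mathcal E,\qquad\tilde U=V^\dagger Fe^{iD}V,\qquad D=\frac\epsilon2M+O(\epsilon^2).
\label{eq:form}
\end{equation}
Every term of $D$ commutes with $F$ and $M$. By Eq.~\eqref{eq:conj} and Lemma~1, $\mathcal E$ is generated in unit time by a potential of norm at most $e^{-c/\epsilon}$.

\section{Effective Hamiltonian and confinement}
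\label{sec:eff}

The perturbing circuit enters $D$ only at order $\epsilon^3$, so we omit it in this section. For bookkeeping, give the rotation of the $B$-qubits its own angle $\eta$, which is set to $\epsilon$ at the end.

To the orders we need, Step~1 produces $\epsilon M/2$ plus a sum of \emph{blocks}. A block is a nested commutator, averaged over $F$, of \emph{vertex insertions} $F^{-k}X_bF^k$ of weight $\eta$ and \emph{edge insertions} $P_aX_a$ of weight $\epsilon$. Blocks have the following properties.
\begin{enumerate}
\item[(a)] An insertion anticommutes with $Z$ on its own qubit and commutes with all other $Z$ operators.
\item[(b)] Two insertions commute unless both are at the same vertex, or one is on an edge and the other at an end of that edge. The insertions of a nonzero block are therefore connected and include a vertex insertion.
\item[(c)] The number of vertex insertions is even, since the block commutes with $F^2$.
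\end{enumerate}
After Step~2 we thus have $D=\epsilon M/2+\eta^2\mathcal H/8+O(\eta^4)$, where $\mathcal H=\sum_l\epsilon^l\mathcal H^{(l)}$. Here $\mathcal H^{(l)}$ is the sum of the blocks with two vertex insertions and $l$ edge insertions, averaged over $e^{isM}$.

We identify $\mathcal H$ by degenerate perturbation theory in $\eta$ on a finite graph. The global flip commutes with $U'$ and with all insertions, and can be ignored. Then $U'=e^{i\eta X_B/2}e^{i\Phi}$ with $\Phi=\frac\pi4\sum Z_aZ_b+\frac\epsilon2M$. For small $\epsilon$, the eigenspaces of $e^{i\Phi}$ are the joint eigenspaces of $U_0$ and $M$. Let $\Pi_\phi$ project on the one with eigenvalue $e^{i\phi}$, and write $\overline O=\sum_\phi\Pi_\phi O\Pi_\phi$.

Up to a factor $e^{isM}$, the change of frame maps $\Pi_\phi$ to $\Psi=\Pi_\phi+\eta\Psi_1+\dots$, with $U'\Psi=e^{i\phi}\Psi(1+i\eta^2\mathcal H/8+\dots)$. The first order of this equation is $(e^{i\phi}-e^{i\Phi})\Psi_1=\frac i2e^{i\phi}X_B\Pi_\phi$. Projecting the second order on $\Pi_\phi$ and using $(e^{ix}-1)^{-1}=-\frac12-\frac i2\cot\frac x2$ gives
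\begin{equation}
\mathcal H=\sum_\phi\Pi_\phi X_B\cot\Big(\frac{\phi-\Phi}{2}\Big)X_B\Pi_\phi .
\label{eq:cot}
\end{equation}

Suppose that $j$ of the $z$ bonds at $b$ are antiparallel. Flipping $b$ changes $\Phi$ by $\pi k/2+\epsilon m/2$, where $k=2j-z$ is odd and $m$ is the change of $M$. The cotangent in Eq.~\eqref{eq:cot} is then
\begin{equation}
-\cot\frac{\pi k}{4}+\frac{\epsilon m}{2}+O(\epsilon^2),\qquad
-\cot\frac{\pi k}{4}=\sigma(-1)^j=\sigma G_b,\qquad\sigma=\cot\frac{\pi z}{4}=\pm1 .
\end{equation}

At order $\epsilon^0$, flips of two different vertices conserve $U_0$ only if $k+k'\equiv0\pmod4$, and then their two orderings cancel. This leaves $\sigma\sum_b\overline{G_b}$. Since $G_b$ anticommutes with $M_b$ and commutes with $M-M_b$, we have $\overline{G_b}=g_b$. At order $\epsilon$ we use $[X_B,[X_B,Z_bZ_{b'}]]=8(Z_bZ_{b'}-Y_bY_{b'})$ and $\overline{X_aZ_bZ_{b'}}=-P_aX_a$. The results are
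\begin{equation}
\mathcal H^{(0)}=\sigma\sum_bg_b,\qquad
\mathcal H^{(1)}=\tfrac12\overline{X_B[M,X_B]}=-\tfrac14\overline{[X_B,[X_B,M]]}=-M-\sum_{a=bb'}\overline{X_aY_bY_{b'}} .
\label{eq:H1}
\end{equation}
In particular, with or without the perturbing circuit,
\begin{equation}
D=\frac\epsilon2M-\sigma\frac{\epsilon^2}{8}H,\qquad H=H_0+O(\epsilon),
\label{eq:D}
\end{equation}
and $\sigma=-1$ for $z=3$.

The projectors $\Pi_\phi$ have entries in $\mathbb Z[1/2]$ in the $Z$ basis, and all derivatives of the cotangent at odd multiples of $\pi/4$ are integers. For $l\leq6$, the entries of $\mathcal H^{(l)}$ are therefore rational, with only the primes $2$, $3$ and $5$ in their denominators.

\begin{lemma}
For every edge $a=bb'$, $(1-g_b)+(1-g_{b'})\geq(2-\sqrt2)P_a$.
\end{lemma}

\begin{proof}
Both terms on the left are nonnegative, so we may assume $P_a=1$. Fix the frozen variables and use the $X$ basis on the walls. Each of $g_b$ and $g_{b'}$ then links basis states in disjoint pairs, with amplitudes $\pm1$.

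The operator $G_b$ reverses $X_a$ and thereby changes $M_{b'}$ by $\pm2$. Hence $g_{b'}g_bg_{b'}=0$, and likewise $g_bg_{b'}g_b=0$. So $g_b+g_{b'}$ decomposes into paths with at most two links, and its norm is at most $\sqrt2$.
\end{proof}

Summing over edges gives the inequality in Eq.~\eqref{eq:H0}.

\section{Product initial states: proof of Theorem 1}

The operator $\tilde H=V^\dagger HV$ commutes with $\tilde U$. It satisfies $\|\tilde H-H_0\|\leq CN\epsilon$ and $\|\mathcal E^\dagger\tilde H\mathcal E-\tilde H\|\leq CNe^{-c/\epsilon}$. Therefore
\begin{equation}
\langle H_0\rangle_n\leq\langle H_0\rangle_0+CN(\epsilon+ne^{-c/\epsilon}).
\end{equation}
Each reversed spin affects at most $z+1$ terms of $H_0$, so $\langle H_0\rangle_0\leq C\rho N$. After decreasing $c$, Eq.~\eqref{eq:walls} follows from Eq.~\eqref{eq:H0}.

We next use graph expansion as a barrier between the two polarizations, an idea also used in Ref.~\cite{YLloc}. Let $m=N^{-1}\sum_bZ_b$. The definition of the Laplacian gap gives the operator inequality
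\begin{equation}
\sum_aP_a=\frac14\sum_{a=bb'}(Z_b-Z_{b'})^2\geq\frac{\Delta N}{4}(1-m^2).
\end{equation}
Hence $\langle m^2\rangle_n\geq1-x$, with $x=C(\epsilon+\rho)/\Delta$. We may assume $x\leq1/2$, since otherwise Eq.~\eqref{eq:expander} is trivial after enlarging $C$.

The circuit has a strict light cone and the initial state is a product. The variance of $m$ is therefore at most $z^{C(n+1)}/N$, which vanishes as $N\to\infty$ at fixed $\epsilon$. In this limit $|\langle m\rangle_n|\geq\sqrt{1-x}$ for all $n\leq e^{c/\epsilon}$. The quantity $(-1)^n\langle m\rangle_n$ starts positive and changes by at most $C\epsilon$ per cycle, so it cannot change sign. This proves Eq.~\eqref{eq:expander}.

Finally, with probability tending to one, a random $z$-regular graph has $\Delta\geq z-2\sqrt{z-1}-o(1)$~\cite{Friedman}, and all but a vanishing fraction of its neighborhoods of any fixed radius are trees. By the light cone, $\langle m\rangle_n$ converges along such graphs to the value of $\langle Z_b\rangle_n$ on the Bethe lattice. \hfill$\square$

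\section{The dressed polarized state}
\label{sec:dressed}

We now work on the infinite hexagonal lattice. A basis state is a \emph{vacuum} if it has no walls and all $G_b=1$.

\emph{Step 3: decoupling the vacua.} We use a local block diagonalization of the kind developed in Refs.~\cite{DFFR,BHM,YL}. Here $H_0$ can be inverted without enlarging supports, which keeps the remainder exponentially small.

Let $\Pi_S$ project on states with no wall inside $S$ and with $G_b=1$ for all $b\in S^\circ$. Let $H_S=\sum_{b\in S^\circ}(1-g_b)$. Both belong to $\mathcal A_S$, and $H_S\Pi_S=0$. For $O\in\mathcal A_S$, set $O^+=(1-\Pi_S)O\Pi_S$.

In the range of $O^+$, any wall inside $S$ has both ends in $S^\circ$. If there is no wall, some star in $S^\circ$ is violated. By Lemma~2, $H_S\geq2-\sqrt2$ on the invariant subspace defined by these conditions. Thus $J=H_S^{-1}O^+$ is a well-defined element of $\mathcal A_S$, with $\|J\|\leq2\|O\|$.

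For $b\notin S^\circ$, the operator $g_b$ is built from $Z_b$ and from $Z_a$ and $P_aX_a$ with $a\ni b$. Each of these commutes with $J$. This is clear for $Z_b$ and for edges not inside $S$. For an edge inside $S$, it follows from $P_aJ=JP_a=0$ and $[J,(1-P_a)Z_a]=0$. Consequently $[H_0,J]=[H_S,J]=O^+$.

Lemma~1 therefore applies to $H=H_0+O(\epsilon)$, with $\Lambda=H_0$ and
\begin{equation}
\mathcal PO=\Pi_SO\Pi_S+(1-\Pi_S)O(1-\Pi_S),\qquad\mathcal IO=-iJ+iJ^\dagger
\end{equation}
for Hermitian $O$. Both maps preserve commutation with $F$ and $M$. Equations~\eqref{eq:form} and \eqref{eq:D} thus continue to hold, with a new $V$ and a new $H$.

Every term of the new $D$ preserves the span of the vacua with all $Z_b=1$. Indeed, a term $\mathcal PO$ conserves $\Pi_S$ and the frozen variables that define the remaining constraints. It also conserves $Z_b$ on the nonempty boundary of $S$. We define $|\Omega\rangle=V^\dagger\up$.

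\emph{The $B$-sublattice.} The operator $U^{-k}Z_jU^k$ is supported on $O(k^2)$ qubits, so conjugation by $\mathcal E$ changes it by at most $Ck^2e^{-c/\epsilon}$. A telescoping sum gives
\begin{equation}
\|U^{-n}Z_jU^n-\tilde U^{-n}Z_j\tilde U^n\|\leq Cn^3e^{-c/\epsilon}.
\end{equation}
Using $\|VZ_jV^\dagger-Z_j\|\leq C\epsilon$ and $F^{-1}Z_jF=-Z_j$, and decreasing $c$, we find for $n\leq e^{c/\epsilon}$ that
\begin{equation}
(-1)^n\langle Z_j\rangle_n=\bup e^{-inD}Z_je^{inD}\up+O(\epsilon).
\label{eq:reduce}
\end{equation}
For $j=b$, the first term on the right equals one. This proves Eq.~\eqref{eq:B}.

\emph{The $A$-sublattice.} From here on there is no perturbing circuit. For a finite union $\gamma$ of disjoint loops, let $W_\gamma=\prod_{a\in\gamma}X_a$. All insertions, $g_b$ and $\Pi_S$ commute with every $W_\gamma$, and so does every term of $D$.

The vacua that differ from $\up$ on finitely many qubits are the states $W_\gamma\up$. On their span, a term $D_S$ therefore acts as a combination of operators $W_\gamma$ with $\gamma$ inside $S$. This combination has norm at most $\|D_S\|$, since all flux sectors occur in the span. In Sec.~\ref{sec:plaq} we show that these combinations sum to the potential
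\begin{equation}
D_{\rm vac}=\frac{K\epsilon^8}{8}\sum_pW_p+O(\epsilon^9),\qquad K\neq0 .
\label{eq:Dvac}
\end{equation}

All terms of $D_{\rm vac}$ commute with each other. Let $D_a$ be the part that anticommutes with $Z_a$. Then $D_a=\frac18K\epsilon^8(W_p+W_{p'})+O(\epsilon^9)$ in operator norm, where $p$ and $p'$ are the hexagons containing $a$. The first term in Eq.~\eqref{eq:reduce} equals $\bup e^{-2inD_a}\up$. In the state $\up$, $W_p$ and $W_{p'}$ are independent unbiased signs, which gives Eq.~\eqref{eq:A}.

\section{The plaquette coupling}
\label{sec:plaq}

\subsection{Leading order}

By Lemma~1, the Hamiltonian $H$ before and after Step~3 is a finite-range polynomial in $\epsilon$, up to $O(\epsilon^7)$. We may therefore find $D_{\rm vac}$ through order $\epsilon^8$ on a fixed, sufficiently large torus. There it is determined by the low eigenvalues of $H$ in each flux sector, which Step~3 does not change.

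Write $H=H_0+H'$ before Step~3, and let $\Pi$ project on the vacua. The low eigenvalues $\omega=O(\epsilon)$ solve the Brillouin--Wigner equation $\omega=f(\omega)$, with
\begin{equation}
f(\omega)=\sum_{r\geq0}\Pi H'\Big[\frac{1-\Pi}{\omega-H_0}H'\Big]^r\Pi .
\end{equation}
Through order $\epsilon^6$, $f$ cannot reverse all $B$-spins. It acts as $\sum_\gamma f_\gamma W_\gamma$, with $f_\gamma=\bup W_\gamma f\up$. We label the vertices of a hexagon $p$ by $1,\dots,6$ and their outer neighbors by $1',\dots,6'$.

\begin{lemma}
For nonempty $\gamma$, $f_\gamma=O(\epsilon^7)$ unless $\gamma$ is a hexagon $p$. In that case $f_p=K\epsilon^6+O(\epsilon^7)$, where
\begin{equation}
K=\sum_{r=1}^6(-1)^{r-1}\sum_{\substack{l_1+\dots+l_r=6\\ l_i\geq1}}\bup W_p\,\mathcal H^{(l_r)}R\cdots R\,\mathcal H^{(l_1)}\up,\qquad R=\frac{1-\Pi}{H_0}.
\label{eq:K}
\end{equation}
Only edge insertions touching $p$ contribute. In each intermediate state, the set of reversed $B$-spins is empty or, up to symmetry, one of those in Table~\ref{tab}.
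\end{lemma}

\begin{table}[h]
\begin{tabular}{ll@{\qquad\qquad}ll}
\hline
Reversed spins & Chain lengths & Reversed spins & Chain lengths\\
\hline
$1,2$ & $2,2$ & $1,1'$ & $2,2$\\
$1,3$ & $2$ & $1,1',3,3'$ & $4,2,2$\\
$1,4$ & none & $1,1',4,4'$ & $2,2,2,2$\\
$1,2,3,4$ & $2,2$ & $1,2,4,4'$ & $4,2,2$\\
$1,2,4,5$ & $4,4$ & $1,3,5,5'$ & $4,2,2$\\
$1,3,4,5$ & $3,3$ & $1,1',3,3',5,5'$ & ring of $6$, and $2,2,2$\\
$1,2,3,4,5,6$ & none & &\\
\hline
\end{tabular}
\caption{\textbf{Intermediate states.} Two walls are linked if they meet at a vertex that touches no other wall. The table lists the resulting chains with at least two walls.}
\label{tab}
\end{table}

\begin{proof}
\emph{Power counting.} Consider a term of Step~2 built from blocks with $2j_i$ vertex insertions and $l_i$ edge insertions. It enters $H$ at order $\sum_i(2j_i+l_i-1)-1$. This is at least $\sum_il_i$, with equality only for a single block with $j=1$.

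A contribution to $f_\gamma$ is thus a sequence of blocks, separated by operators that conserve the frozen variables. Its order is at least the total number $L$ of edge insertions. In the rest of this proof, ``insertion'' means edge insertion.

Call a vertex \emph{active} if some block flips it. We use two facts.
\begin{enumerate}
\item[(i)] An active vertex is flipped by at least two blocks, and each of them has an insertion touching it. Indeed, the spin must be restored. A block that flips it also flips another vertex by (c), and is connected by (b).
\item[(ii)] An edge of $\gamma$ that never carries a wall between blocks has an odd number of insertions. Indeed, its $Z_a$ must be reversed, and by (a) only insertions can do so.
\end{enumerate}

\emph{Lower bound on $L$.} Suppose first that $\gamma$ has no chord, that is, no edge outside $\gamma$ with both ends on $\gamma$. A \emph{run} is a maximal sequence of consecutive active vertices along $\gamma$. By (i), a run of $r$ vertices touches at least $r$ insertions.

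If the run is not a whole loop, it touches at least $r+1$. Otherwise every vertex would touch exactly two insertions, all on edges inside the run. The first vertex would then have both of its insertions on the edge to the second, and these two vertices would be flipped by the same two blocks. That edge would never carry a wall, contradicting (ii).

Each run thus touches at least as many insertions as it touches edges of $\gamma$. Every other edge of $\gamma$ has an insertion by (ii). Hence $L\geq|\gamma|$.

If there are chords, cut each one into two pendant edges. For a chord with $\nu$ insertions, give each half $\min(\nu,2)$ insertions. The same count yields
\begin{equation}
|\gamma|\leq L+\sum_{\rm chords}\min(\nu,2)\leq2L .
\end{equation}
For $L\leq6$ this gives $|\gamma|\leq12$. Then $\gamma$ is a hexagon, two disjoint hexagons, or the boundary of two or three mutually adjacent hexagons. Each of these has at most one chord, so $|\gamma|\leq8$. Hence $\gamma$ is a hexagon and $L=6$. Equality in the power counting gives Eq.~\eqref{eq:K}.

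\emph{Intermediate states.} Equality in the count of insertions means that every insertion touches $p$. It also means that a run of $r<6$ vertices touches exactly $r+1$ insertions.

Each block now either flips no vertex, or flips the two ends of an edge on which it has an insertion. Call the latter a \emph{flip edge}. Every vertex is flipped an even number of times. Hence either the flip edges are the six edges of $p$, each used once, or each flip edge is used an even number of times. In the first case the reversed spins form an even subset of $p$, which gives the left half of Table~\ref{tab}.

In the second case, consider a connected component of $\nu$ flip edges containing $v$ vertices of $p$.
\begin{itemize}
\item A single outward edge has $v=1$ and at least two insertions.
\item A single edge of $p$ has $v=2$. It never carries a wall, so it has at least three insertions by (ii).
\item A component with $\nu\geq2$ has $v\leq\nu+1$ and at least $2\nu$ insertions.
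\end{itemize}
Every component therefore has at least $v+1$ insertions. So $p$ is not entirely active, and each run is a single component with exactly $v+1$ insertions. It consists of one outward edge, one edge of $p$, or two adjacent edges of $p$.

Runs are separated by inactive vertices. Their possible sizes are thus $(1)$, $(2)$, $(3)$, $(1,1)$, $(1,2)$, $(1,3)$, $(2,2)$ and $(1,1,1)$. In any intermediate state, a run contributes no reversed spins or a pair of the form $\{1,1'\}$, $\{1,2\}$ or $\{1,3\}$. All resulting sets appear in Table~\ref{tab}.
\end{proof}

Since $\partial_\omega f=O(\epsilon^2)$, the low eigenvalues are a constant plus $K\epsilon^6\sum_pW_p+O(\epsilon^7)$. This is Eq.~\eqref{eq:Dvac}, except that it remains to prove $K\neq0$.

\subsection{The coupling does not vanish}

Equation~\eqref{eq:K} shows that $K$ is rational. As in the classical proof that harmonic sums are not integers, we exhibit a prime that cannot cancel from its denominator.

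The element $\lambda=13-2\sqrt3$ has prime norm $157$ in $\mathbb Z[\sqrt3]$. Modulo $\lambda$ we have $157\equiv0$ and $\sqrt3\equiv85$. Call a number \emph{regular} if it is a ratio of elements of $\mathbb Z[\sqrt3]$ whose denominator is not divisible by $\lambda$. Regular numbers form a ring. By Sec.~\ref{sec:eff}, all entries of the $\mathcal H^{(l)}$ in Eq.~\eqref{eq:K} are regular.

\emph{Energy denominators.} Fix the frozen variables of an intermediate state and use the $X$ basis on its walls. We regard $X_a=-1$ as a hard-core particle. The operator $g_b$ equals $\pm1$ at a vertex with no wall, and vanishes at a vertex with one or three walls. At a vertex with two walls, it moves a particle between them with amplitude $\pm1$.

Thus $H_0$ is an integer matrix, equal to an integer minus the hopping Hamiltonians of the chains in Table~\ref{tab}. Only the $24$ vertices within distance two of $p$ can be excited. Outside the vacua, all eigenvalues therefore lie in $(0,48]$.

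An open chain of length $\ell$ has single-particle energies $2\cos[\pi j/(\ell+1)]$. For every entry of Table~\ref{tab} except the one with a ring, the eigenvalues of $H_0$ are therefore algebraic integers in one of the fields $\mathbb Q$, $\mathbb Q(\sqrt2)$ or $\mathbb Q(\sqrt5)$. The number $157$ remains prime in these fields, because $157\equiv5\pmod8$ and $157\equiv2\pmod5$. It cannot divide an eigenvalue, since the quotient would be a nonzero algebraic integer with all conjugates in $(0,1)$. So $157$ does not divide $\det H_0$, and $R$ is regular on all these states.

\emph{The remaining states.} The sets $\{1,1',3,3',5,5'\}$ and $\{2,2',4,4',6,6'\}$ contribute equally, so we consider the first. Reaching it takes three insertions, and so does leaving it. Its contribution to $K$ is
\begin{equation}
-\langle\psi|W_pR|\psi\rangle,
\end{equation}
where $|\psi\rangle$ is the component of $\mathcal H^{(1)}R\mathcal H^{(1)}R\mathcal H^{(1)}\up$ with these six spins reversed. The entries of $\psi$ are regular.

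By Eq.~\eqref{eq:H1}, each factor $\mathcal H^{(1)}$ creates a \emph{droplet} at $v\in\{1,3,5\}$, reversing $v$, $v'$ and the edge between them. The droplet has two walls on $p$ and an outer pair of walls at $v'$. These four walls are created in the state
\begin{equation}
\frac14\sum_{x_1+x_2+x_3+x_4=0}|x_1x_2x_3x_4\rangle,\qquad x_i=\pm1 ,
\end{equation}
and all hopping amplitudes are $+1$.

With three droplets present, $H_0=15-h_{\rm out}-h_{\rm ring}$. The hopping $h_{\rm out}$ on the three outer pairs has integer eigenvalues between $-3$ and $3$. The hopping $h_{\rm ring}$ on $p$ has integer eigenvalues for odd particle number. For even particle number, the Jordan--Wigner fermions are antiperiodic, with energies $0$ and $\pm\sqrt3$, each occurring twice. The irrational eigenvalues of $H_0$ are thus of the form $s-t\sqrt3$, with $12\leq s\leq18$ and $|t|\leq2$. Using $\sqrt3\equiv85$, we see that the only eigenvalue divisible by $\lambda$ is $\lambda$ itself.

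This eigenvalue requires two outer pairs in the state $|{+-}\rangle+|{-+}\rangle$, the third in $|{--}\rangle$ or $|{++}\rangle$, and the top state of the ring with two or four particles. The two-particle top state $\varphi$ has amplitudes $1$, $\sqrt3$ and $2$ for particle separations $1$, $2$ and $3$. It satisfies $h_{\rm ring}\varphi=2\sqrt3\,\varphi$ and $\|\varphi\|^2=36$. The projector $\Pi_\lambda$ on this eigenspace is therefore regular. So is
\begin{equation}
R-\Pi_\lambda/\lambda=(H_0+\Pi_\lambda)^{-1}(1-\Pi_\lambda),
\end{equation}
because $\det(H_0+\Pi_\lambda)$ is not divisible by $\lambda$.

On this eigenspace $W_p=1$. Six of its basis vectors have $M=0$. They are related by rotations and by reversing every $x_i$, so they have equal overlaps with $\psi$. It remains to compute one of these overlaps.

\emph{The overlap.} Take the outer pairs of droplets 1 and 3 in $|{+-}\rangle+|{-+}\rangle$, and that of droplet 5 in $|{--}\rangle$. These states are conserved by $H_0$. Number the edges of $p$ so that droplets $1$, $3$ and $5$ have walls on edges $(1,2)$, $(3,4)$ and $(5,6)$.

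Apart from a factor $1/4$ per droplet, droplets 1 and 3 each add one particle to either of their two edges, while droplet 5 adds none. On their own, droplets 1 and 3 have energy $4$, and droplet 5 has energy $6$. Let $h$ denote hopping on an open chain of four edges, and label states by the occupied edges.

If droplet 5 is created last, the preceding state is
\begin{equation}
\Big(\frac14+\frac14\Big)(9-h)^{-1}\big(|13\rangle+|14\rangle+|23\rangle+|24\rangle\big).
\end{equation}
Omitting the prefactor, let its amplitudes be $y_1$ on $|12\rangle$ and $|34\rangle$, $y_2$ on $|13\rangle$ and $|24\rangle$, and $y_3$ on $|14\rangle$ and $|23\rangle$. They obey
\begin{equation}
9y_1-y_2=0,\qquad 9y_2-y_1-2y_3=1,\qquad 9y_3-2y_2=1,
\end{equation}
so $(y_1,y_2,y_3)=(11,99,98)/684$. The overlap with $\varphi$ is $\frac12(2y_1+2\sqrt3\,y_2+3y_3)=(158+99\sqrt3)/684$.

If droplet 1 is created last, the preceding state is
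\begin{equation}
\Big(\frac14+\frac16\Big)(10-h)^{-1}\big(|3\rangle+|4\rangle\big)
\end{equation}
on edges $3,4,5,6$. Omitting the prefactor, let $w_1$ be the sum of its amplitudes on edges 3 and 6, and $w_2$ the sum on edges 4 and 5. Then $10w_1-w_2=1$ and $9w_2-w_1=1$, so $(w_1,w_2)=(10,11)/89$. After adding a particle on edge 1 or 2, the overlap with $\varphi$ is
\begin{equation}
\frac5{12}\big[(1+\sqrt3)w_1+(2+\sqrt3)w_2\big]=\frac5{12}\cdot\frac{32+21\sqrt3}{89}.
\end{equation}
Creating droplet 3 last gives the same value by reflection.

The three contributions sum to
\begin{equation}
\xi=\frac{158+99\sqrt3}{684}+\frac{160+105\sqrt3}{534}
\equiv\frac{95}{56}+\frac{136}{63}=\frac{13601}{3528}\pmod\lambda .
\end{equation}
Since $13601=86\cdot157+99$, $\xi$ is not divisible by $\lambda$.

We now restore the factor $4^{-3}$ and the squared norm $4$ of the outer pairs, and count six vectors for each of the two sets of droplets. This gives
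\begin{equation}
K=-\frac{12\cdot4}{4^6\cdot36}\,\frac{\xi^2}{\lambda}+\text{regular}
=-\frac{\xi^2}{3072\,\lambda}+\text{regular}.
\end{equation}
Thus $K$ is not regular, and in particular $K\neq0$. This completes the proof of Theorem~2. \hfill$\square$

\section{Longitudinal field: proof of Theorem 3}

Define $\tilde X=X\cos\frac{\theta_z}2-Y\sin\frac{\theta_z}2$ and $\tilde Y=X\sin\frac{\theta_z}2+Y\cos\frac{\theta_z}2$. Then $U=e^{i\epsilon\sum_jX_j/2}F$, where now $F=(\prod_j\tilde X_j)U_0$. As before, $F^2\propto\prod_bZ_b$ and $F^{-1}Z_jF=-Z_j$. Step~1 therefore applies, with insertions $F^{-k}X_jF^k$.

The first-order average of $X_b$ vanishes. On an edge, conjugation by $F$ multiplies $\tilde X_a$ by $2P_a-1$ and $\tilde Y_a$ by $1-2P_a$. Since $X=\tilde X\cos\frac{\theta_z}2+\tilde Y\sin\frac{\theta_z}2$, we obtain
\begin{equation}
D=\frac\epsilon2\sum_a\Big[\cos\frac{\theta_z}2\,P_a\tilde X_a+\sin\frac{\theta_z}2\,(1-P_a)\tilde Y_a\Big]+O(\epsilon^2).
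\label{eq:Dz}
\end{equation}

The second order consists of commutators of two insertions. Two edge insertions, or two insertions at the same vertex, conserve every $Z_b$. Insertions at different vertices commute. A mixed pair is odd under $F^2$ and averages to zero. Hence $\|[D,Z_b]\|\leq C\epsilon^3$. In the dressed frame, $(-1)^nZ_b$ changes by at most $C\epsilon^3$ per cycle, and the change of frame costs $O(\epsilon)$. This proves the first claim.

The first-order terms in Eq.~\eqref{eq:Dz} commute with each other, so $Z_a$ stays supported on three qubits under their evolution. By Duhamel's formula, all remaining terms change it by $O(n\epsilon^2)$. In the state $\up$, all $P_a=0$, and each edge spin precesses about $\tilde Y$ by the angle $\epsilon\sin(\theta_z/2)$ per cycle. This gives Eq.~\eqref{eq:beat}. \hfill$\square$

\end{document}
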